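\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Wigner-Yanase-Dyson uncertainty and the von Neumann entropy of many qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the averaged Wigner-Yanase-Dyson information of $N$ arbitrarily
entangled qudits from below by the entropy deficit of their joint state. For
every Dyson parameter $0<\alpha<1$, the best constant that is independent of
$N$ is shown to be $1/\ln d$, up to a relative error that decays as a power of
the local dimension $d$. This was known for $\alpha=1/2$, while for other values
the available bound lost a factor $4\alpha(1-\alpha)$. We also prove that this
earlier bound is not optimal for any $d\geq3$ and $\alpha\neq1/2$. As
consequences, we find the leading constant for every metric adjusted skew
information and the asymptotically optimal hypercontractivity time of
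depolarizing channels for all exponents $1<p<q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The von Neumann entropy $S(\rho)=-\Tr\rho\ln\rho$ measures how mixed a state
is. A different kind of uncertainty arises when the state fails to commute with
an observable $H$. It is quantified by the Wigner-Yanase-Dyson (WYD) information
\cite{WY,Lieb}
\begin{equation}
I_\alpha(\rho,H)=\Tr\rho H^2-\Tr\rho^\alpha H\rho^\beta H,
\qquad 0<\alpha<1,\quad \beta=1-\alpha .
\end{equation}
Luo \cite{Luo} summed $I_{1/2}$ over an orthonormal basis of observables of an
$n$-dimensional system. Li, Li, Huang, Li and Kwek \cite{Li} did so for every
$\alpha$ and obtained
\begin{equation}
Q_\alpha(\rho)=n-\Tr\rho^\alpha\,\Tr\rho^\beta . \label{Q}
\end{equation}
They showed that $Q_\alpha$ is convex and at most $Q_{1/2}$, that it is $0$ at
maximal entropy, and that it is $n-1$ at zero entropy. They also gave a
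composition rule for product states and introduced
$Q^*=\int_0^1Q_\alpha\,d\alpha$. Cai \cite{Cai} extended the construction to the
metric adjusted skew informations of Hansen \cite{Hansen}.

We ask how much of this uncertainty is forced by a given entropy when the system
consists of many correlated parts. Consider $N$ qudits of dimension $d$. Let
$\mathcal B_k$ be a Hilbert-Schmidt orthonormal basis of the observables of
qudit $k$, extended by the identity on the other qudits, and let $\mathcal B$ be
the list of all these observables. Since
$\sum_{H\in\mathcal B_k}HZH=1_k\otimes\mathrm{Tr}_kZ$, the uncertainty of qudit
$k$ is
\begin{equation}
Q^{(k)}_\alpha(\rho)=\sum_{H\in\mathcal B_k}I_\alpha(\rho,H)
=d-\Tr[(\mathrm{Tr}_k\rho^\alpha)(\mathrm{Tr}_k\rho^\beta)] .
\end{equation}
This local form of Eq.~(\ref{Q}) appears in Refs.~\cite{LFO,Cai}. Put
\begin{equation}
P_\alpha(\rho)=\frac1d\sum_{k=1}^NQ^{(k)}_\alpha(\rho),\qquad
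D(\rho)=N\ln d-S(\rho),
\end{equation}
and let $\kappa_\alpha(d)$ be the largest number such that
\begin{equation}
P_\alpha(\rho)\geq\kappa_\alpha(d)\,D(\rho)
\quad\text{for all $N$ and all states $\rho$.} \label{kappa}
\end{equation}
This is also the $p$-logarithmic Sobolev inequality, with $p=1/\alpha$, for
tensor powers of the depolarizing semigroup.

For one qudit, or for states diagonal in a product basis, the problem is
classical. It was solved by Diaconis and Saloff-Coste \cite{DSC} for
$\alpha=1/2$ and by Gu and Polyanskiy \cite{GP} for all $\alpha$. For general
states and $\alpha=1/2$, the qubit case was settled in
Refs.~\cite{MO,King,Beigi}. Dong \emph{et al.} \cite{Dong} reached $2/(3\ln2)$
times the classical constant for every $d$, and Fang \cite{Fang} removed this
factor:
\begin{equation}
\kappa_{1/2}(d)=\frac{1-2/d}{\ln(d-1)}\quad(d\geq3),\qquad
\kappa_{1/2}(2)=\frac12 . \label{half}
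\end{equation}
For $\alpha\neq1/2$, the best bound known to us comes from the quantum
Stroock-Varopoulos inequality \cite{BDR}:
\begin{equation}
\kappa_\alpha(d)\geq4\alpha\beta\,\kappa_{1/2}(d). \label{SV}
\end{equation}
The usual induction on $N$ relies on block-matrix norm inequalities that need
the two Schatten exponents to lie on opposite sides of $2$, so it does not reach
$\alpha\neq1/2$. Ref.~\cite{Wu} meets the same obstacle for a related semigroup.

We show that Eq.~(\ref{SV}) is strict for every $d\geq3$, and that the factor
$4\alpha\beta$ disappears for large $d$. In place of an induction, we study an
extremal state of all $N$ qudits through its stationarity equation. This
strategy goes back to Rothaus \cite{Rothaus} and is related to the method of
Bakry and \'Emery \cite{BE}. Second variations at a minimizer have recently been
used for Gaussian optimizer problems \cite{GA}. The new ingredients here are
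Properties 2--4 of the next section.

\section{Properties of the WYD information}

Since $I_\alpha=I_\beta$, we take $0<\alpha<1/2$. Let $\rho$ be positive definite
with eigenvalues $\lambda_a$, and write all matrices in its eigenbasis. We call
$\xi_{ab}=\ln(\lambda_b/\lambda_a)$ the \emph{frequency} of the entry $(a,b)$.
Let $H_\xi$ be the part of $H$ with frequency $\xi$, and let
$H[g]=\sum_\xi g(\xi)H_\xi$. We use the functions
\begin{equation}
x=e^\xi,\quad z=x^\alpha,\quad y=x^\beta,\quad
T=\tanh\frac{\alpha\xi}2=\frac{z-1}{z+1},\quad W=1-T^2,\quad
h(x)=\frac{x-1}{z-1}.
\end{equation}
A prime marks the value at a second point $\xi'$, and
$f[x,x']=(f(x)-f(x'))/(x-x')$ is the divided difference. For kernels in
$(\xi,\xi')$, $A\succeq B$ means that $A-B$ is positive semidefinite. Unmarked
matrix norms are Hilbert-Schmidt norms.

\begin{enumerate}
\item \emph{Spectral form.} We have
$I_\alpha(\rho,H)=\sum_{ab}\frac12(\lambda_a+\lambda_b)q_\alpha(\xi_{ab})|H_{ab}|^2$,
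where
\begin{equation}
q_\alpha=1-m_\alpha=\frac{2\sinh(\alpha\xi/2)\sinh(\beta\xi/2)}{\cosh(\xi/2)},
\qquad m_\alpha=\frac{\cosh\theta\xi}{\cosh(\xi/2)},\qquad
\theta=\tfrac12-\alpha .
\end{equation}
As $\ln(\sinh u/u)$ is strictly convex,
\begin{equation}
4\alpha\beta\,q_{1/2}<q_\alpha\leq q_{1/2}\qquad(\xi\neq0). \label{pointwise}
\end{equation}
This gives the known bounds (\ref{SV}) and $\kappa_\alpha\leq\kappa_{1/2}$.

\item \emph{Second variation.} For observables $H,K$ and indices $a,c$, define
the finitely supported function $\mu^{HK}_{ac}(\xi)=[H_\xi,K]_{ac}$. For any
such function put
\begin{equation}
\mu(g)=\sum_\xi g(\xi)\mu(\xi),\qquad
\mathcal E(\mu)=\sum_{\xi,\xi'}M(\xi,\xi')\overline{\mu(\xi)}\mu(\xi'),\qquad
M=(z-1)(z'-1)\,h[x,x']\,\frac{W+W'}2 .
\end{equation}
Then the Hessian of $\rho\mapsto I_\alpha(\rho,K)$ satisfies
\begin{equation}
\mathrm d^2I_\alpha(\rho,K)\big(i[H,\rho],\,i[H[W],\rho]\big)
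=2\sum_{ac}\lambda_a^\alpha\lambda_c^\beta\,\mathcal E(\mu^{HK}_{ac}).
\label{hess}
\end{equation}
The calculation is in Appendix A.

\item \emph{Positivity with a frequency cutoff.} The two directions in
Eq.~(\ref{hess}) differ, so Lieb's convexity theorem does not determine the
sign. Nevertheless,
\begin{equation}
M\succeq T^2T'^2+TT'\,\phi(\xi-\xi')\succeq0,\qquad
\phi(\xi)=\frac{\sinh\theta\xi}{\sinh(\xi/2)} . \label{kernel}
\end{equation}
To prove this, we use the representation
\begin{equation}
G_u(x):=\frac{x^u-1}{x-1}
=\frac{\sin\pi u}{\pi}\int_0^\infty\frac{r^u\,dr}{(1+r)(x+r)},\qquad0<u<1 .
\label{G}
\end{equation}
It shows that $(1/G_u)[x,x']=-G_u[x,x']/(G_u(x)G_u(x'))\succeq0$. Since $x=yz$,
we have $h=y+1/G_{\alpha/\beta}(y)$ and $(z+z')(y-y')/(x-x')=1+\phi(\xi-\xi')$.
Therefore
\[
(z+z')\,h[x,x']=\big(1+\phi(\xi-\xi')\big)\big(1+(1/G_{\alpha/\beta})[y,y']\big).
\]
From $W=4z/(1+z)^2$ we also get
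\[
\frac{(z-1)(z'-1)}{z+z'}\,\frac{W+W'}2
=TT'\Big(1+TT'+\frac{8zz'}{(z+z')(1+z)(1+z')}\Big).
\]
The product of these two expressions is $M$. The kernel $1/(z+z')$ is positive
semidefinite. So is $\phi(\xi-\xi')$, whose Fourier transform is positive
(Ref.~\cite{BP} and Appendix A). By the Schur product theorem, every term in the
expanded product is positive semidefinite, and Eq.~(\ref{kernel}) keeps two of
them.

Appendix A deduces from Eq.~(\ref{kernel}) that, for every real $\sigma$ and
$W_\sigma(\xi)=W(\xi-\sigma)$,
\begin{equation}
\mathcal E(\mu)\geq|\mu(T^2)|^2+\frac{1-2\alpha}2\,|\mu(TW_\sigma)|^2 .
\label{tests}
\end{equation}

\item \emph{A commutator bound.} For all $H,K,a,c$,
\begin{equation}
\mathcal E(\mu^{HK}_{ac})+\mathcal E(\mu^{KH}_{ac})
\geq\frac{2(1-2\alpha)}9\,T(\xi_{ac})^2\,\big|[H,K]_{ac}\big|^2 . \label{comm}
\end{equation}
For the proof, put $v=\xi_{ac}$ and $g(\xi)=T(v)^2+T(\xi)^2-T(v-\xi)^2$.
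Frequencies add under matrix multiplication, so
$\mu^{HK}_{ac}(\xi)=[H_\xi,K_{v-\xi}]_{ac}=-\mu^{KH}_{ac}(v-\xi)$. Since
$g(\xi)+g(v-\xi)=2T(v)^2$, it follows that
\begin{equation}
\mu^{HK}_{ac}(g)-\mu^{KH}_{ac}(g)=2T(v)^2[H,K]_{ac}. \label{leibniz}
\end{equation}
The identities
\[
T(v)-T(v-\xi)=T(\xi)\big(1-T(v)T(v-\xi)\big),\qquad
T(\xi)+T(v-\xi)=\frac\alpha2\int_0^vW_\sigma(\xi)\,d\sigma
\]
give
\[
g=T(v)^2\,T^2+T(v)\,TW_v+\frac\alpha2W(v)\int_0^vTW_\sigma\,d\sigma .
\]
We have $\frac12\alpha|v|W(v)\leq|T(v)|$, because $u\leq\sinh u\cosh u$ for
$u\geq0$. Hence, by Eq.~(\ref{tests}) and the Cauchy-Schwarz inequality,
\[
|\mu(g)|^2\leq T(v)^2\Big(|\mu(T^2)|+2\sup_\sigma|\mu(TW_\sigma)|\Big)^2
\leq\frac{9\,T(v)^2}{1-2\alpha}\,\mathcal E(\mu).
\]
Applying this to both terms of Eq.~(\ref{leibniz}) proves Eq.~(\ref{comm}).
\end{enumerate}

\section{Local WYD uncertainty and the entropy deficit}

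Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<\alpha<1/2$.}

\noindent(i) \emph{For every $d\geq2$,}
\begin{equation}
(1-\eta)\,\kappa_{1/2}(d)\leq\kappa_\alpha(d)\leq\kappa_{1/2}(d),\qquad
\eta=\frac{2e^{3/(2\alpha)}}{\alpha^2}\,d^{-\alpha(1-2\alpha)/18}. \label{main}
\end{equation}
\emph{In particular,
$\kappa_\alpha(d)\ln d=1-O_\alpha(d^{-\alpha(1-2\alpha)/18})$.}

\noindent(ii) \emph{For every $d\geq3$, we have
$\kappa_\alpha(d)>4\alpha\beta\,\kappa_{1/2}(d)$.}
\medskip

The proof does not need the exact value (\ref{half}). It uses only
\begin{equation}
\frac1{2\ln(\sqrt d+5)}\leq\kappa_{1/2}(d)\leq\frac1{\ln d},\qquad
\kappa_{1/2}(d)<\frac12\quad(d\geq3). \label{crude}
\end{equation}
The lower bound is recalled in Appendix B. The upper bounds come from one qudit.
A pure state has $P_{1/2}/D=(1-1/d)/\ln d$, and the state with spectrum
proportional to $((d-1)^2,1,\dots,1)$ has $P_{1/2}/D=(1-2/d)/\ln(d-1)<1/2$.

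Part (ii) cannot hold for qubits, since one-qubit states near $I/2$ give
$P_\alpha/D\to2\alpha\beta$. In part (i), the error cannot decay faster than a
power of $d$. Indeed, the last spectrum above has $S=O(d^{-1}\ln d)$ and
$\Tr\rho^\alpha\,\Tr\rho^\beta\geq(1-o(1))d^{1-2\alpha}$, so
$\kappa_\alpha(d)\ln d\leq1-(1-o(1))d^{-2\alpha}$.

The idea of the proof is that the loss $4\alpha\beta$ in Eq.~(\ref{pointwise})
occurs at low frequencies, while $q_\alpha/q_{1/2}\to1$ at high frequencies. We
show that an extremal state cannot have its uncertainty concentrated at low
frequencies. For a positive definite state we write
\begin{equation}
\langle g\rangle=\frac1d\sum_{H\in\mathcal B}\sum_{ab}
\frac{\lambda_a+\lambda_b}2\,g(\xi_{ab})\,|H_{ab}|^2 ,
\end{equation}
so that $P_\alpha=\langle q_\alpha\rangle$.

\section{Properties of extremal states and proof of the theorem}

Fix $N$ and $\gamma>0$. We call a state \emph{extremal} if it minimizes
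$F=P_\alpha-\gamma D$. Such a state $\rho$ exists by compactness, and it has the
following properties.

\begin{enumerate}
\item[(a)] \emph{It is positive definite.} Otherwise let $\Pi$ project onto its
kernel, and put $\rho_\epsilon=(1-\epsilon)\rho+\epsilon\Pi/\Tr\Pi$. The list
$\mathcal B$ generates the full matrix algebra, so $\Tr\Pi K\rho^\beta K>0$ for
some $K\in\mathcal B$. Thus
$P_\alpha(\rho_\epsilon)\leq P_\alpha(\rho)-C\epsilon^\alpha+O(\epsilon)$ with
$C>0$. The entropy changes by only $O(\epsilon\ln(1/\epsilon))$, which
contradicts minimality.

\item[(b)] \emph{It satisfies the identity}
\begin{equation}
\gamma\,\big\langle W\,\xi\tanh(\xi/2)\big\rangle
=\frac1{d^2}\sum_{H,K\in\mathcal B}\sum_{ac}
\lambda_a^\alpha\lambda_c^\beta\,\mathcal E(\mu^{HK}_{ac}). \label{stat}
\end{equation}
Extend $F$ to all positive definite matrices by its defining formulas. For
$H\in\mathcal B$, it is invariant under conjugation by $e^{itH}$.
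Differentiating this invariance gives
$\mathrm d^2F(i[H,\rho],Y)+\mathrm dF(i[H,Y])=0$ for every Hermitian $Y$. The
second term vanishes at the minimum, because a commutator is traceless. Take
$Y=i[H[W],\rho]$. The Hessian of $D$ in these two directions is
\[
\sum_{ab}(\lambda_b-\lambda_a)\,\xi_{ab}\,W(\xi_{ab})\,|H_{ab}|^2 ,
\]
and the Hessian of $P_\alpha$ is given by Eq.~(\ref{hess}). Summing over $H$ and
dividing by $2d$ gives Eq.~(\ref{stat}).

By Property 3, every term on the right is nonnegative. We may therefore discard
all pairs $H,K$ on different qudits. This step makes the estimates independent
of $N$.

\item[(c)] \emph{Its weighted mean frequency is large when $\gamma$ is small:}
\begin{equation}
\big\langle m_\alpha T^2\,(|\xi|-\xi_0)\big\rangle\geq0,\qquad
\xi_0=\frac{1-2\alpha}{18\gamma}-\frac3{2\alpha^2}. \label{mean}
\end{equation}
For $a\neq c$, let $Z$ be the $d\times d$ matrix obtained from
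$|c\rangle\langle a|$ by tracing out all qudits except $k$. It is traceless, so
\[
\sum_{H,K\in\mathcal B_k}\big|[H,K]_{ac}\big|^2
=\sum_{H\in\mathcal B_k}\|[Z,H]\|^2=2d\,\|Z\|^2
=2d\sum_{H\in\mathcal B_k}|H_{ac}|^2 ,
\]
where the norms refer to qudit $k$ alone. Entries with $a=c$ contribute nothing
to the right side of Eq.~(\ref{comm}), because $T(0)=0$. Equations (\ref{comm})
and (\ref{stat}) now give
\begin{equation}
\gamma\,\big\langle W\,\xi\tanh(\xi/2)\big\rangle
\geq\frac{2(1-2\alpha)}9\,\langle m_\alpha T^2\rangle . \label{closed}
\end{equation}
From $m_\alpha=(e^{-\alpha|\xi|}+e^{-\beta|\xi|})/(1+e^{-|\xi|})$ we have
\begin{equation}
e^{-\alpha|\xi|}\leq m_\alpha\leq2e^{-\alpha|\xi|}. \label{mbound}
\end{equation}
Using also $(1-e^{-u})^{-1}\leq1+1/u$ and $\tanh u\leq\min(u,1)$ for $u>0$, we
find
\[
W\,\xi\tanh\frac\xi2
=\frac{4e^{-\alpha|\xi|}\,T^2\,\xi\tanh(\xi/2)}{(1-e^{-\alpha|\xi|})^2}
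\leq m_\alpha T^2\Big(4|\xi|+\frac8\alpha+\frac2{\alpha^2}\Big)
\leq m_\alpha T^2\Big(4|\xi|+\frac6{\alpha^2}\Big).
\]
Substitution in Eq.~(\ref{closed}) proves Eq.~(\ref{mean}).

\item[(d)] \emph{Its uncertainties satisfy}
\begin{equation}
P_{1/2}(\rho)-P_\alpha(\rho)\leq2\alpha^{-2}e^{-\alpha\xi_0}P_{1/2}(\rho).
\label{close}
\end{equation}
By the concavity of $\tanh$ on $[0,\infty)$,
\[
q_{1/2}-q_\alpha=m_\alpha\Big(1-\frac1{\cosh\theta\xi}\Big)
\leq m_\alpha\tanh^2\frac\xi2\leq\frac{m_\alpha T^2}{\alpha^2}.
\]
By Eqs.~(\ref{mean}) and (\ref{mbound}) and $1+u\leq e^u$,
\[
\langle m_\alpha T^2\rangle
\leq\big\langle m_\alpha T^2\,e^{\alpha(|\xi|-\xi_0)}\big\rangle
\leq2e^{-\alpha\xi_0}\langle T^2\rangle .
\]
Finally, $T^2\leq\tanh^2(\xi/4)\leq q_{1/2}$, which gives Eq.~(\ref{close}).
\end{enumerate}

\noindent\emph{Proof of part (i).} We may assume $\eta<1$. Take
$\gamma=(1-\eta)\kappa_{1/2}(d)$. Then $0<\gamma\leq1/\ln d$, so
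$2\alpha^{-2}e^{-\alpha\xi_0}\leq\eta$. By Eq.~(\ref{close}), an extremal state
satisfies $P_\alpha\geq(1-\eta)P_{1/2}\geq\gamma D$. Thus $\min F\geq0$ for
every $N$, which is the lower bound in Eq.~(\ref{main}). The upper bound follows
from Eq.~(\ref{pointwise}), and the asymptotic formula from Eq.~(\ref{crude}).
\hfill$\square$

\medskip
\noindent\emph{Proof of part (ii).} Fix $d\geq3$ and suppose that
$\kappa_\alpha=\gamma_0:=4\alpha\beta\kappa_{1/2}$. Let $\gamma$ decrease to
$\gamma_0$ along a sequence. For each $\gamma$, choose $N$ and an extremal state
with $F<0$, and put $E=P_{1/2}(\rho)>0$. All limits below are taken along this
sequence.

\emph{Step 1: the frequencies concentrate at zero.} Since
$P_\alpha<\gamma E/\kappa_{1/2}$, we have
$\langle q_\alpha-4\alpha\beta q_{1/2}\rangle=o(E)$. The function in brackets is
nonnegative, and it is bounded away from zero on $|\xi|\geq\delta$ for each
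$\delta>0$. Since $q_{1/2}\sim\xi^2/8$ at zero, it follows that
\begin{equation}
\langle g\rangle=o(E)\quad\text{whenever $g$ is bounded and $g(\xi)=o(\xi^2)$ at
zero.} \label{small}
\end{equation}
The left side of Eq.~(\ref{stat}) is therefore $(4\gamma_0+o(1))E$.

\emph{Step 2: a rank-one bound on $M$.} As $M\succeq0$, we have
$M(\xi,\xi')\succeq M(\xi,u)M(\xi',u)/M(u,u)$ for $u\neq0$. Letting $u\to0$
gives
\[
M\succeq\frac{\alpha\beta}2\,\psi(\xi)\psi(\xi'),\qquad
\psi=\frac{1+W}\beta\Big(1-\frac{G_\alpha(x)}\alpha\Big).
\]
The function $\psi$ is bounded, and $\psi=\xi+O(\xi^2)$. Put $V=H[\psi]$, and
let $\sum'$ run over the pairs $H,K$ on a common qudit. The right side of
Eq.~(\ref{stat}) is then at least
\begin{equation}
\frac{\alpha\beta}{2d^2}\,{\sum}'\,\|\rho^{\alpha/2}[V,K]\rho^{\beta/2}\|^2 .
\label{rankone}
\end{equation}

\emph{Step 3: reduction to a double commutator.} Write $Z\approx\tilde Z$ if
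$\sum'\|Z-\tilde Z\|^2=o(E)$, and put $U=2[H,\rho^{1/2}]$. Fix $\delta>0$ and a
smooth function $\chi$ that is supported in $[-\delta,\delta]$ and equals $\xi$
near zero. Comparing entries and using Eq.~(\ref{small}), we get
\[
V\rho^{1/2}\approx\rho^{1/2}V\approx H[\chi]\rho^{1/2}\approx U .
\]
Split $K=K_\leq+K_>$ according to whether $|\xi|\leq\delta$. Since
$\|K\|_\infty\leq1$,
\[
KU\approx K_\leq H[\chi]\rho^{1/2}+K_>\rho^{1/2}\,H[e^{\xi/2}\chi].
\]
By Fourier inversion, $H[e^{\xi/2}\chi]=\int f(t)\rho^{-it}H\rho^{it}dt$ with a
fixed integrable $f$, so its operator norm stays bounded. Also
$K_>\rho^{1/2}\approx0$ by Eq.~(\ref{small}). Thus the second term is
negligible, and the first has frequencies in $[-2\delta,2\delta]$.

Let $\Lambda$ be the orthogonal projection that deletes the entries with
frequency outside this interval. We have shown $\Lambda(KU)\approx KU$, and
taking adjoints gives $\Lambda(UK)\approx UK$. Now
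\[
\big(\rho^{\alpha/2}[V,K]\rho^{\beta/2}\big)_{ac}
=e^{\beta\xi_{ac}/2}(\rho^{1/2}VK)_{ac}-e^{-\alpha\xi_{ac}/2}(KV\rho^{1/2})_{ac}.
\]
On the entries kept by $\Lambda$, both exponentials are within $e^\delta-1$ of
$1$. Hence, with a constant $C$ depending only on $d$,
\[
\Big({\sum}'\|\rho^{\alpha/2}[V,K]\rho^{\beta/2}\|^2\Big)^{1/2}
\geq\Big({\sum}'\|[U,K]\|^2\Big)^{1/2}-\big(C(e^\delta-1)+o(1)\big)\sqrt E .
\]

\emph{Step 4: the contradiction.} For $H\in\mathcal B_k$ we have
$\mathrm{Tr}_kU=0$, so
$\sum_{K\in\mathcal B_k}\|[U,K]\|^2=2d\|U\|^2=16d\,I_{1/2}(\rho,H)$. Therefore
$\sum'\|[U,K]\|^2=16d^2E$. As $\delta$ is arbitrary, the expression
(\ref{rankone}) is at least $(8\alpha\beta-o(1))E$. Comparison with Step 1 gives
$\gamma_0\geq2\alpha\beta$, that is, $\kappa_{1/2}(d)\geq1/2$. This contradicts
Eq.~(\ref{crude}). \hfill$\square$

\section{The average over $\alpha$ and other consequences}

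In this section $\alpha$ is any number in $(0,1)$.

\begin{enumerate}
\item \emph{Least uncertainty at a given entropy.} Let $0\leq s\leq1$, with $sN$
an integer. A product of $sN$ maximally mixed qudits and $(1-s)N$ pure qudits
has entropy $sN\ln d$. Together with Eq.~(\ref{kappa}), this gives
\[
(1-s)\,\kappa_\alpha(d)\ln d\leq\min_{S(\rho)=sN\ln d}\frac{P_\alpha(\rho)}N
\leq(1-s)\Big(1-\frac1d\Big).
\]
By the theorem, the two bounds agree up to a relative error that is polynomially
small in $d$, uniformly in $N$ and $s$. Correlations, including entanglement,
can lower the uncertainty below that of this product by at most such a fraction.
For $\alpha=1/4$, Eq.~(\ref{SV}) left room for a reduction of $25\%$.

\item \emph{$Q^*$ and metric adjusted skew informations.} These quantities have
the spectral form of Property 1, with $q_\alpha$ replaced by
\[
q^*=1-\frac{2\tanh(\xi/2)}\xi,\qquad q_f=\frac{f(0)(x-1)^2}{(x+1)f(x)} .
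\]
Here $f$ is operator monotone with $f(x)=xf(1/x)$, $f(1)=1$ and $f(0)>0$, so
that $f(x)\leq(1+x)/2$. Each of these functions $q$ tends to $1$ as
$|\xi|\to\infty$ and is at least a positive multiple of $\tanh^2(\xi/2)$.

On the other hand, $q_\alpha\leq\min\{1,\alpha\xi\tanh(\xi/2)\}$. Given
$\epsilon>0$, we therefore have $q\geq(1-\epsilon)q_\alpha$ everywhere for some
small $\alpha$ that does not depend on $d$. The theorem gives a lower bound, and
pure states give a matching upper bound. Hence the best constant in
Eq.~(\ref{kappa}) is $(1+o(1))/\ln d$ for the local form of $Q^*$ and for every
metric adjusted skew information.

\item \emph{Hypercontractivity.} Let $\Psi_t(X)=e^{-t}X+(1-e^{-t})(\Tr X)I/d$,
and let $\|\cdot\|_p$ be the Schatten norm for the normalized trace. For
$1<p<q<\infty$, let $t_{p,q}(d)$ be the least time such that
$\|\Psi_t^{\otimes N}(X)\|_q\leq\|X\|_p$ for all $N$ and $X$. Then
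\begin{equation}
t_{p,q}(d)=(1+o(1))\Big(\frac1p-\frac1q\Big)\ln d\qquad(d\to\infty).
\label{hyper}
\end{equation}
A rank-one projection on one qudit shows that $t_{p,q}\geq(1/p-1/q)\ln d$.

For the upper bound we follow Gross \cite{Gross}. A completely positive map
attains its $p\to q$ norm on positive matrices \cite{Watrous}, so we may take
$X>0$. With $X_t=\Psi_t^{\otimes N}(X)$ and $\rho\propto X_t^{1/\alpha}$,
\begin{equation}
\partial_t\ln\|X_t\|_{1/\alpha}=-P_\alpha(\rho),\qquad
\partial_\alpha\ln\|X_t\|_{1/\alpha}=-D(\rho). \label{gross}
\end{equation}
Let $k_\alpha$ be the larger of the lower bounds in Eqs.~(\ref{SV}) and
(\ref{main}), with $k_{1/2}=\kappa_{1/2}$ and $k_{1-\alpha}=k_\alpha$. It is
positive and continuous. Along $\dot\alpha=-k_\alpha$ the norm does not
increase, so $t_{p,q}\leq\int_{1/q}^{1/p}d\alpha/k_\alpha$. Dominated
convergence gives Eq.~(\ref{hyper}). The new cases are those with $p$ and $q$ on
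the same side of $2$, where Eq.~(\ref{SV}) gives the larger coefficient
$\frac14\ln\frac{q-1}{p-1}$ in place of $\frac1p-\frac1q$.
\end{enumerate}

To conclude, we have determined to leading order in $d$ how much WYD uncertainty
an entropy deficit forces, for every $\alpha$ and any number of qudits. We have
also shown that the Stroock-Varopoulos bound is not optimal for any $d\geq3$.
The gain in part (ii) of the theorem is not quantified, and the explicit bound
in part (i) exceeds Eq.~(\ref{SV}) only for very large $d$. Whether
$\kappa_\alpha(d)$ equals the classical constant of Ref.~\cite{GP} at each fixed
$d\geq3$ remains open.

\section{Appendix A: Proof of the second variation formula and of the test
function bound}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

(A) \emph{Proof of Eq.~(\ref{hess}).} We use the standard resolvent
representation; compare Ref.~\cite{LR}. Let $L$ and $R$ be left and right
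multiplication by $\rho$, and let $C_\alpha=\pi^{-1}\sin\pi\alpha$. Then
\[
\Tr\rho^\alpha K\rho^\beta K=C_\alpha\int_0^\infty s^{\alpha-2}
\big(K,\,[L-L(L+sR)^{-1}L]K\big)\,ds ,
\]
where $(\cdot,\cdot)$ is the Hilbert-Schmidt inner product. Near a positive
definite $\rho$, the integrand and its derivatives in $\rho$ are
$O(s^{\alpha-1}/(1+s))$, so we may differentiate under the integral. Since $L$
and $R$ are linear in $\rho$, for Hermitian $Y_1,Y_2$ we get
\begin{equation}
\mathrm d^2I_\alpha(\rho,K)(Y_1,Y_2)=2C_\alpha\int_0^\infty s^{\alpha-2}\,
\mathrm{Re}\big(J(Y_1),(L+sR)^{-1}J(Y_2)\big)\,ds . \label{A1}
\end{equation}
Here $J(Y)=Y(K-Z)-sZY$ and $Z_{ab}=\lambda_aK_{ab}/(\lambda_a+s\lambda_b)$.

Let $Y=i[H[g],\rho]$ with $g$ real and even, so that
$Y_{ab}=i(\lambda_b-\lambda_a)g(\xi_{ab})H_{ab}$. Fix $a,c$ and put
$r=s\lambda_c/\lambda_a$. Then
\begin{align*}
Y_{ab}(K-Z)_{bc}&=i\lambda_ar\,\frac{x-1}{x+r}\,g(\ln x)\,H_{ab}K_{bc},
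& x&=\lambda_b/\lambda_a,\\
sZ_{ab}Y_{bc}&=i\lambda_ar\,\frac{x-1}{x+r}\,g(\ln x)\,K_{ab}H_{bc},
& x&=\lambda_c/\lambda_b .
\end{align*}
In both lines, $\ln x$ is the frequency of the entry of $H$. Hence
\[
J(Y)_{ac}=i\lambda_ar\sum_\xi\frac{x-1}{x+r}\,g(\xi)\,\mu^{HK}_{ac}(\xi).
\]
Insert this in Eq.~(\ref{A1}), with $g=1$ for $Y_1$ and $g=W$ for $Y_2$. Use
$\lambda_a+s\lambda_c=\lambda_a(1+r)$ and change the variable from $s$ to $r$.
With $\mu=\mu^{HK}_{ac}$, the entry $(a,c)$ contributes
\[
2\lambda_a^\alpha\lambda_c^\beta\,\mathrm{Re}\sum_{\xi,\xi'}
\overline{\mu(\xi)}\mu(\xi')\,W'\,
C_\alpha\int_0^\infty\frac{r^\alpha(x-1)(x'-1)\,dr}{(1+r)(x+r)(x'+r)} .
\]
By Eq.~(\ref{G}), $C_\alpha$ times the integral equals
$-(x-1)(x'-1)G_\alpha[x,x']=(z-1)(z'-1)h[x,x']$. Taking the real part replaces
$W'$ by $(W+W')/2$, which proves Eq.~(\ref{hess}).

\medskip
(B) \emph{Proof of Eq.~(\ref{tests}).} With
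$\hat f(k)=\int f(\xi)e^{-ik\xi}d\xi$, the standard transforms are
\[
\hat\phi(k)=\frac{\pi\sin2\pi\alpha}{\sinh^2\pi k+\sin^2\pi\alpha},\qquad
\hat W(k)=\frac{4\pi k}{\alpha^2\sinh(\pi k/\alpha)} .
\]
Fourier inversion and the Cauchy-Schwarz inequality give
\[
|\mu(TW_\sigma)|^2\leq A\sum_{\xi,\xi'}TT'\phi(\xi-\xi')\overline{\mu(\xi)}\mu(\xi'),
\]
where
\[
A=\frac1{2\pi}\int\frac{\hat W^2}{\hat\phi}\,dk
=\frac8{\alpha\sin2\pi\alpha}\int_{-\infty}^\infty
\frac{u^2(\sinh^2\pi\alpha u+\sin^2\pi\alpha)}{\sinh^2\pi u}\,du .
\]
We have $|\sinh\pi\alpha u|\leq2\alpha|\sinh(\pi u/2)|$,
$\sin\pi\alpha\leq\pi\alpha$ and $\sin2\pi\alpha\geq2\pi\alpha(1-2\alpha)$. Also
\[
\int_{-\infty}^\infty\frac{u^2\,du}{\cosh^2(\pi u/2)}=\frac4{3\pi},\qquad
\int_{-\infty}^\infty\frac{u^2\,du}{\sinh^2\pi u}=\frac1{3\pi}.
\]
Therefore
\[
A\leq\frac{4(4+\pi^2)}{3\pi^2(1-2\alpha)}<\frac2{1-2\alpha},
\]
and Eq.~(\ref{tests}) follows from Eq.~(\ref{kernel}).

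\section{Appendix B: Proof of the lower bound for $\alpha=1/2$}

This bound is weaker than Eq.~(\ref{half}) and uses the known method of
Refs.~\cite{King,TPK,Dong}. We include it to keep the paper self-contained.
Put $\ell=e^{-t_0}=(\sqrt d+5)^{-1/2}$.

Let $X=uI+Z$ be a Hermitian matrix on one qudit, with $\Tr Z=0$ and
$\|Z\|_2=w$. Since $\|Z\|_\infty\leq\sqrt d\,w$ and $\ell^2\sqrt d\leq1$,
\begin{align*}
\|\Psi_{t_0}(X)\|_4^4
&\leq u^4+6\ell^2u^2w^2+4\ell|u|w^3+\ell^4d\,w^4\\
&\leq u^4+(1+6\ell^2)u^2w^2+(4\ell^2+\ell^4d)w^4\leq(u^2+w^2)^2=\|X\|_2^4 .
\end{align*}

We now show by induction that $\|\Psi_{t_0}^{\otimes N}\|_{2\to4}\leq1$. By
Ref.~\cite{Watrous} it suffices to treat $X\geq0$. Write $X$ in blocks $X_{ij}$
with respect to the first qudit, and let $B$ be the symmetric matrix with
$B_{ij}=\|X_{ij}\|_2$. By the induction hypothesis, the $(i,j)$ block of
$\Psi_{t_0}^{\otimes N}(X)$ has $4$-norm at most $\Psi_{t_0}(B)_{ij}$. Expanding
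the fourth power and using H\"older's inequality gives
$\|\Psi_{t_0}^{\otimes N}(X)\|_4\leq\|\Psi_{t_0}(B)\|_4\leq\|B\|_2=\|X\|_2$.

At imaginary times the semigroup preserves the $2$-norm. Stein interpolation
thus yields $\|\Psi_{st_0}^{\otimes N}(X)\|_{1/\alpha}\leq\|X\|_2$ for
$\alpha=\frac12-\frac s4$ and $0\leq s\leq1$. Differentiating at $s=0$ with
Eq.~(\ref{gross}) gives $D\leq4t_0P_{1/2}$, that is,
$\kappa_{1/2}(d)\geq1/(2\ln(\sqrt d+5))$.

\end{document}
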